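\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Galois module structure for arbitrary finite groups]{Galois module structure for arbitrary finite groups over fields with finitely many power classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and a prime power $p^m$. Let $K/F$ range over the Galois extensions with group $G$ and characteristic not $p$ for which $K(\xi_p)$ has finitely many $p$th power classes. We prove that only finitely many indecomposable $G$-modules occur in $K^\times/K^{\times p^m}$, and indeed in all the groups $H^n(K,\mu_{p^m}^{\otimes i})$ taken together. No restriction is placed on $G$, whose representation theory is usually wild. When $G=\Z/p\Z\oplus\Z/p\Z$, $m=1$ and $\xi_{p^2}\in F$, we show that exactly $p+5$ modules occur.
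\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $p$ be a prime and $F$ a field of characteristic not $p$. Write $\xi_r$ for a primitive $r$th root of unity, $G_F(p)$ for the Galois group of the maximal $p$-extension $F(p)/F$, and $J(F)$ for $F^\times/F^{\times p}$. A basic problem is to find properties that separate the groups $G_F(p)$ from other pro-$p$ groups. One approach is to take an open normal subgroup with quotient $G$ and study its cohomology as a $G$-module. For a general pro-$p$ group, any finite $\F_p[G]$-module can arise in this way (Example \ref{ex:all}). For $G_F(p)$ with $\xi_p\in F$, the module in degree one is $J(K)$ for a Galois extension $K/F$, and it tends to be very special.

This was first seen for cyclic groups. Min\'a\v{c} and Swallow \cite{MS}, and then Min\'a\v{c}, Schultz and Swallow \cite{MSS}, decomposed $J(K)$ for cyclic $p$-extensions, extending work of Borevi\v{c} and Faddeev on local fields. Higher cohomology was treated in \cite{LMS,LMSS}. In those cases $\F_p[G]$ has only finitely many indecomposable modules to begin with. The Klein four-group has infinitely many, yet Chemotti, Min\'a\v{c}, Schultz and Swallow \cite{CMSS} proved that at most nine occur in $J(K)$. They expressed the hope that other elementary abelian groups could be treated.

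For larger groups there is partial information in \cite{AGKM}, and there are results for two special kinds of base field: local fields \cite{Ei}, and fields for which $G_F(p)$ is free \cite{HMNST}. We show that, among fields with finitely many power classes, the finiteness found in \cite{CMSS} holds for every finite group and in all degrees at once.

Our arithmetic input is Efrat's Elementary Type Conjecture (see \cite{Ef2}), recently proved by Pstr\k{a}gowski \cite{Ps}. It builds a finitely generated $G_F(p)$ out of free products and semidirect products. By itself this gives no bound. For fixed $G$, the rank of $G_F(p)$, its cohomological dimension and the number of steps are all unbounded, and each step can glue modules together in a non-split extension. Our task is to show that this gluing does not accumulate.

\subsection{Statement of main results}

A \emph{$G$-extension} is a Galois extension $K/F$ with a chosen isomorphism $\Gal(K/F)\simeq G$. All fields have characteristic different from $p$.

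\begin{theorem}\label{th:main}
Let $G$ be a finite group and $m\geq1$. There is a finite set $\mathcal L(G,p^m)$ of finite indecomposable $(\Z/p^m\Z)[G]$-modules with the following property. If $K/F$ is a $G$-extension and $J(K(\xi_p))$ is finite, then for all $n\geq 0$ and $i\in\Z$ the module
$$H^n(K,\mu_{p^m}^{\otimes i})$$
is a finite direct sum of modules from $\mathcal L(G,p^m)$.
\end{theorem}

This covers $K^\times/K^{\times p^m}$, the $p^m$-torsion of the Brauer group, and all the Milnor $K$-groups of $K$ modulo $p^m$. It has a purely group-theoretic consequence, and it extends to many fields with infinitely many power classes.

\begin{corollary}\label{cor:group}
Given $G$ and $p^m$, there are finitely many surjections $E\to G$ of finite groups, and finite $G$-modules $L_1,\dots,L_r$, with the following property. Let $K/F$ be as in Theorem \ref{th:main}, and let $K_m$ be the maximal abelian extension of $K$ of exponent dividing $p^m$. Then
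$$\Gal(K_m/F)\simeq (L_1^{a_1}\oplus\dots\oplus L_r^{a_r})\rtimes E$$
for one of these $E$, acting through $G$, and some $a_j\geq0$.
\end{corollary}

\begin{corollary}\label{cor:union}
If $K/F$ is a directed union of $G$-extensions as in Theorem \ref{th:main}, then each $H^n(K,\mu_{p^m}^{\otimes i})$ is a possibly infinite direct sum of modules from $\mathcal L(G,p^m)$.
\end{corollary}

For the first non-cyclic group we can give the list, provided there are enough roots of unity. Let $G=\langle\sigma_1,\sigma_2\rangle\simeq\Z/p\Z\oplus\Z/p\Z$. The pair $(\sigma_1-1,\sigma_2-1)$ defines maps $\F_p[G]^2\to\F_p[G]$ and $\F_p[G]\to\F_p[G]^2$. Let $\Omega^2$ be the kernel of the first and $\Omega^{-2}$ the cokernel of the second. These are Heller shifts of the trivial module, and they are indecomposable of dimension $p^2+1$.

\begin{theorem}\label{th:bicyclic}
Suppose that $\xi_{p^2}\in F$, that $J(F)$ is finite, and that $G=\Gal(K/F)\simeq\Z/p\Z\oplus\Z/p\Z$. Then for every $n$ we have
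$$H^n(K,\F_p)\simeq X\oplus Y\oplus Z,$$
where
\begin{itemize}
\item $X$ is a direct sum of copies of $\Omega^{-2}$, with at most one copy if $n=1$;
\item $Y$ is a direct sum of modules $\F_p[G/H]$ for subgroups $H\leq G$; and
\item $Z$ is a direct sum of copies of $\Omega^2$.
\end{itemize}
Each of these $p+5$ modules occurs in $J(K)$ for some such $K/F$.
\end{theorem}

The method also gives a version of the surjectivity of the norm residue map with arbitrary coefficients. For a finite $p$-group $G$, let $p^{\ell(G)}$ be the largest order of an abelian subgroup.

\begin{theorem}\label{th:generation}
Suppose that $\xi_p\in F$, that $J(F)$ is finite, and that $G=\Gal(K/F)$ is a finite $p$-group. For every finite $\F_p[G]$-module $M$, the cup product
$$H^1(F,\F_p)\otimes H^{n-1}(F,M)\longrightarrow H^n(F,M)$$
is surjective for $n>\ell(G)+2$. In particular, the kernel of $H^*(F,\F_p)\to H^*(K,\F_p)$ is generated as an ideal in degrees at most $\ell(G)+3$.
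\end{theorem}

Over arbitrary fields, bounds of this kind are known for $M=\F_p[G]$ \cite{Be}, and for the kernel of restriction along certain extensions of small degree \cite{Po}. The bound $\ell(G)+2$ cannot be lowered by more than $3$ in general (Example \ref{ex:sharp}).

\begin{remark*}
Unlike \cite{CMSS}, we make no claim about arbitrary fields. We also do not give $\mathcal L(G,p^m)$ in closed form for general $G$. The preprint \cite{Ps} is used only through the statement quoted in Section \ref{sec:cochains}.
\end{remark*}

\subsection{Outline of paper}

We work with whole cochain complexes, because their cohomology modules do not retain enough information for an induction. Section \ref{sec:finite} sets up a finiteness property for families of complexes. Section \ref{sec:cochains} computes the effect of free and semidirect products on cochains. Section \ref{sec:normal} shows that only boundedly many nested semidirect factors need to act nontrivially. The change of generators used there is adapted from Efrat's work on symbol length \cite{Ef1}. Theorem \ref{th:main} and its corollaries are proved in Section \ref{sec:main}, and Theorems \ref{th:bicyclic} and \ref{th:generation} in Section \ref{sec:explicit}. Section \ref{sec:examples} gives examples.

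\section{A primer on families of finite type}\label{sec:finite}

Put $\Lambda=(\Z/p^m\Z)[G]$. This is a finite self-injective ring. Morphisms and isomorphisms of complexes are taken in the derived category of $\Lambda$-modules, and $H^n(Y[-a])=H^{n-a}(Y)$.

\begin{definition*}
A complex $Y$ is \emph{admissible} if the modules $H^n(Y)$ are finite, vanish for $n\ll0$, and fall into finitely many isomorphism classes. A family $\mathcal X$ of complexes has \emph{finite type} if there is a finite set $\mathcal Y$ of admissible complexes such that every member of $\mathcal X$ is isomorphic to a finite direct sum of complexes $Y[-a]$ with $Y\in\mathcal Y$ and $a\geq0$.
\end{definition*}

If $\mathcal X$ has finite type, then all the modules $H^n(X)$ with $X\in\mathcal X$ are finite direct sums of indecomposables from one finite set. Finite type is preserved by finite unions of families, by adjoining finite direct sums and shifts $[-a]$ with $a\geq0$, and by applying any one fixed shift.

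It is also preserved by gluing on a single fixed complex. The reason is that the gluing map can be made to vanish on all but boundedly many summands.

\begin{lemma}\label{le:cone}
Let $\mathcal X$ have finite type, and let $P$ be a bounded complex of finite free $\Lambda$-modules. Then the cones of all morphisms $P\to X$ and $X\to P$, where $X$ is a finite direct sum of members of $\mathcal X$, form a family of finite type.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be as in the definition, and let $Y\in\mathcal Y$. Since $\Lambda$ is projective and injective,
\begin{align*}
\Hom(\Lambda[-j],Y[-a])&=H^{j-a}(Y),\\
\Hom(Y[-a],\Lambda[-j])&=\Hom_\Lambda(H^{j-a}(Y),\Lambda).
\end{align*}
By induction on the length of $P$, the groups $\Hom(P,Y[-a])$ and $\Hom(Y[-a],P)$ are finite, and they vanish for $a\gg0$. So there are only finitely many triples $(Y,a,g)$ with $Y\in\mathcal Y$, $a\geq0$ and $0\neq g\colon P\to Y[-a]$.

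Let $f\colon P\to X=\bigoplus_sY_s[-a_s]$ have components $f_s$. Suppose that two indices $s\neq t$ give the same triple. The automorphism of $X$ that subtracts the $s$th coordinate from the $t$th replaces $f_t$ by $0$ and leaves the other components unchanged. Repeating this, we obtain $X\simeq X'\oplus X''$ and $f=(f',0)$, where the components of $f'$ are nonzero and give distinct triples. There are finitely many possibilities for $(X',f')$, and
$$\Cone(f)\simeq\Cone(f')\oplus X''.$$
Each $\Cone(f')$ is admissible, since its cohomology is finite and agrees with that of $X'$ outside finitely many degrees. It suffices to add these cones to $\mathcal Y$.

For $f\colon X\to P$, the same argument gives $\Cone(f)\simeq\Cone(f')\oplus X''[1]$. In this case we also add the complexes $Y[1]$ to $\mathcal Y$.
\end{proof}

Each use of this lemma enlarges $\mathcal Y$, so we must arrange to use it only a bounded number of times.

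\section{Cochains of groups of elementary type}\label{sec:cochains}

We consider pairs $(\Gamma,\theta)$, where $\Gamma$ is a pro-$p$ group and $\theta\colon\Gamma\to1+p\Z_p$ is a continuous character. The \emph{basic} pairs are the trivial pair; $\Z_p$ with any character; the group $C_2$ with its nontrivial character, when $p=2$; and $G_E(p)$ with its cyclotomic character, for a finite extension $E/\mathbb Q_p(\xi_p)$. Groups of the last kind are Demu\v{s}kin groups. They have one relation and cohomological dimension $2$ \cite[\S VII.5]{NSW}.

A pair has \emph{elementary type} if it is obtained from basic pairs by finitely many of the following operations:
\begin{itemize}
\item the free pro-$p$ product $\Gamma_1*\Gamma_2$, with the character extending $\theta_1$ and $\theta_2$;
\item the \emph{extension} $A\rtimes\Gamma'$, where $A\simeq\Z_p$ has a chosen generator $z$, with $\gamma z\gamma^{-1}=z^{\theta(\gamma)}$ for $\gamma\in\Gamma'$ and $\theta(z)=1$.
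\end{itemize}

\begin{theorem*}[Pstr\k{a}gowski {\cite[Theorem 1.3]{Ps}}]
If $\xi_p\in F$ and $G_F(p)$ is finitely generated, then $G_F(p)$ with its cyclotomic character has elementary type.
\end{theorem*}

By Kummer theory, finite generation here means that $J(F)$ is finite.

A \emph{coefficient complex} for $\Gamma$ is a bounded complex $M$ of finite free $\Lambda$-modules with a continuous $\Lambda$-linear action of $\Gamma$. Write $M(i)$ for its twist by $\theta^i$. Let $C(\Gamma,M)$ be the total complex of the continuous inhomogeneous cochains $C^s(\Gamma,M^j)$, and let $C^+(\Gamma,M)$ be the subcomplex with $s\geq1$. The exact sequence
$$0\to C^+(\Gamma,M)\to C(\Gamma,M)\to M\to0$$
gives a morphism
$$\delta_\Gamma\colon M[-1]\to C^+(\Gamma,M)\quad\text{with}\quad\Cone(\delta_\Gamma)\simeq C(\Gamma,M).$$
All of this is natural for restriction and inflation.

\begin{lemma}\label{le:basic}
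Fix a bounded complex $P$ of finite free $\Lambda$-modules. The complexes $C(\Gamma,M)$, where $\Gamma\neq C_2$ is basic and $M$ has underlying complex $P$, form a family of finite type. Each complex $C(C_2,M)$ is admissible.
\end{lemma}

\begin{proof}
If $\Gamma\neq C_2$, the minimal free resolution of $\Z_p$ over $\Z_p[[\Gamma]]$ has ranks $1,d,e$ with $e\leq1$. Hence
$$C(\Gamma,M)\simeq\Tot[P\to P^d\to P^e].$$
This is the cone of a morphism $P[-1]\to\Cone(P^d\to P^e)[-2]$. Two applications of Lemma \ref{le:cone} give the first claim. The periodic resolution for $C_2$ shows that $H^n(C_2,M)$ is finite, and that it is periodic in $n$ for large $n$.
\end{proof}

\begin{lemma}\label{le:free}
If $\Gamma=\Gamma_1*\Gamma_2$, restriction gives an isomorphism
$$C^+(\Gamma,M)\simeq C^+(\Gamma_1,M)\oplus C^+(\Gamma_2,M)$$
under which $\delta_\Gamma=(\delta_{\Gamma_1},\delta_{\Gamma_2})$.
\end{lemma}

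\begin{proof}
The claim about $\delta_\Gamma$ is naturality. For the rest we may assume that $M$ is a single module in degree $0$. Then the cohomology of $C^+(\Gamma,M)$ is the group of cocycles $Z^1(\Gamma,M)$ in degree $1$, and it is $H^n(\Gamma,M)$ in degrees $n\geq2$. Cocycles are sections of $M\rtimes\Gamma\to\Gamma$, so in degree $1$ the claim is the universal property of the free product. In degrees $n\geq2$ it is the standard formula $H^n(\Gamma,M)=H^n(\Gamma_1,M)\oplus H^n(\Gamma_2,M)$; see \cite[\S IV.1]{NSW}.
\end{proof}

For an extension $\Gamma=A\rtimes\Gamma'$, put
$$M_A=\Tot[M\to Z^1(A,M)].$$
The two columns are in degrees $0$ and $1$, and the arrow is the coboundary. The group $\Gamma'$ acts on cocycles by $(\gamma c)(a)=\gamma\, c(\gamma^{-1}a\gamma)$. Evaluation at $z$ identifies $Z^1(A,M^j)$ with $M^j$ as a $\Lambda$-module, so $M_A$ is a coefficient complex for $\Gamma'$.

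\begin{lemma}\label{le:extension}
Let $\Gamma=A\rtimes\Gamma'$ be an extension.
\begin{enumerate}
\item There is an isomorphism $C(\Gamma,M)\simeq C(\Gamma',M_A)$, compatible with cup products by classes inflated from $\Gamma'$.
\item If $A$ acts trivially on $M$, there is an isomorphism
$$C^+(\Gamma,M)\simeq C^+(\Gamma',M)\oplus C(\Gamma',M(-1))[-1]$$
under which $\delta_\Gamma=(\delta_{\Gamma'},0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $A=\Gamma/\Gamma'$ by translation, and let $\mathcal R^s$ consist of the continuous maps $A^{s+1}\to M$. Then $M\to\mathcal R^\bullet$ is a resolution by discrete $\Gamma$-modules that are acyclic for $A$. Its $A$-invariants are the homogeneous cochains of $A$. Since $A$ has cohomological dimension $1$, the inclusion of $M_A$ in $(\mathcal R^\bullet)^A$ is a quasi-isomorphism. We obtain $\Lambda$-linear quasi-isomorphisms
$$C(\Gamma,M)\longrightarrow C(\Gamma,\mathcal R^\bullet)\xleftarrow{\ \inf\ }C(\Gamma',(\mathcal R^\bullet)^A)\longleftarrow C(\Gamma',M_A),$$
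the middle one by the Hochschild--Serre spectral sequence. Each is an inflation or is induced by a map of coefficients. This proves (1).

Now let $A$ act trivially. On cochains, restriction to $\Gamma'$ is a left inverse of inflation. If $B$ is the kernel of restriction, then
$$C(\Gamma,M)=C(\Gamma',M)\oplus B,\qquad C^+(\Gamma,M)=C^+(\Gamma',M)\oplus B,$$
and $\delta_\Gamma=(\delta_{\Gamma'},0)$. Also $Z^1(A,M)=\Hom(A,M)=M(-1)$ and the coboundary vanishes, so $M_A=M\oplus M(-1)[-1]$. Under (1), inflation corresponds to the inclusion of the first summand. Its cone $B$ is therefore isomorphic to $C(\Gamma',M(-1))[-1]$.
\end{proof}

\section{A normal form of bounded depth}\label{sec:normal}

By Lemma \ref{le:extension}, an extension that acts trivially only adds a direct summand, while any other extension doubles the coefficients. We now bound how often the second case has to occur.

A \emph{construction} of $(\Gamma,\theta)$ is the finite rooted tree that records how the pair is built. Its leaves are basic pairs, and its other nodes are free products or extensions. Each node $v$ determines a subgroup $\Gamma_v\leq\Gamma$, and each extension node has a generator $z_v$. If $u$ and $v$ are extension nodes and $u$ is a strict ancestor of $v$, then $z_u$ and $z_v$ commute, because $\theta(z_v)=1$.

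Given a homomorphism $\varphi$ from $\Gamma$ to a finite group, call an extension node $v$ \emph{active} if $\varphi(z_v)\neq1$. The \emph{depth} of $\varphi$ is the largest number of active nodes on a path from the root to a leaf.

\begin{proposition}\label{pr:depth}
Fix a construction of $(\Gamma,\theta)$, and let $\varphi\colon\Gamma\to G$ be a continuous homomorphism to a finite $p$-group. There is an automorphism $\alpha$ of $\Gamma$, preserving $\theta$, such that $\varphi\circ\alpha$ has depth at most $\ell(G)$.
\end{proposition}

\begin{proof}
Let $u$ and $v$ be extension nodes, with $u$ a strict ancestor of $v$. We first construct an automorphism $\alpha_{u,v}$ of $(\Gamma,\theta)$ that sends $z_v$ to $z_uz_v$ and fixes every other $z_w$.

Write $\Gamma_v=A_v\rtimes\Gamma'_v$ and $\Gamma_u=A_u\rtimes\Gamma'_u$. The formula $c(z_v^t\gamma)=t$, for $\gamma\in\Gamma_v'$, defines a continuous cocycle $\Gamma_v\to\Z_p(\theta)$. Extend it up the tree to $\Gamma'_u$. At a free product, let it be zero on the other factor. At an extension, inflate it along the projection. Then
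$$z_u^t\gamma\longmapsto z_u^{t+c(\gamma)}\gamma\qquad(\gamma\in\Gamma'_u)$$
is an automorphism of $\Gamma_u$ that preserves $\theta$. It therefore extends up the rest of the tree, acting as the identity on each new free factor and each new $A_w$. This is $\alpha_{u,v}$.

Now treat the extension nodes in order of increasing distance from the root. At $v$, let $U_v\leq G$ be generated by the elements $\varphi(z_u)$ for the strict ancestors $u$ of $v$. Suppose that $\varphi(z_v)\in U_v$. Composing $\varphi$ with suitable powers of the $\alpha_{u,v}$, we can make $\varphi(z_v)=1$ without changing any other $\varphi(z_w)$.

At the end, $\varphi(z_v)\notin U_v$ for every active node $v$. The images of the generators at $d$ active nodes on one path then generate an abelian subgroup of order at least $p^d$. Hence $d\leq\ell(G)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

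We argue by induction on depth. The coefficients change during the induction, so we first make sure that they can change in only finitely many ways.

Let $G$ be a $p$-group. Put $q=p^m|G|$ and $Q=G\times(\Z/q\Z)^\times$, and let $\chi\colon Q\to(\Z/q\Z)^\times$ be the projection. A \emph{datum} $(N,M)$ consists of a subgroup $N\leq Q$ and a bounded complex $M$ of finite free $\Lambda$-modules with a $\Lambda$-linear action of $N$. It has finitely many twists $(N,M(i))$ by powers of $\chi$.

An \emph{$N$-marked group} is a pair $(\Gamma,\theta)$, with a construction, together with a continuous homomorphism $\rho\colon\Gamma\to N$ such that $\chi\circ\rho\equiv\theta\pmod q$. Its depth is the depth of $\rho$. Through $\rho$, each $M(i)$ is a coefficient complex for $\Gamma$.

Let $\zeta\in N$ satisfy $\chi(\zeta)=1$, so that $\zeta^{|G|}=1$. Let $1\in\Z/q\Z$ act on $M$ as $\zeta$, and set
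$$N_\zeta=\{h\in N:h\zeta h^{-1}=\zeta^{\chi(h)}\},\qquad M_\zeta=\Tot[M\to Z^1(\Z/q\Z,M)].$$
The group $N_\zeta$ acts on cocycles by $(hc)(t)=h\,c(\chi(h)^{-1}t)$. The element
$$1+\zeta+\dots+\zeta^{q-1}=p^m(1+\zeta+\dots+\zeta^{|G|-1})$$
kills $M$. Thus evaluation at $1$ identifies $Z^1(\Z/q\Z,M^j)$ with $M^j$ as a $\Lambda$-module, and $(N_\zeta,M_\zeta)$ is a datum.

If $\Gamma=A\rtimes\Gamma'$ is $N$-marked and $\rho(z)=\zeta$, then $\Gamma'$ is $N_\zeta$-marked. Every cocycle on $A$ with values in $M^j$ factors through $A/A^q$, so
\begin{equation}\label{eq:datum}
M_A=M_\zeta\quad\text{as coefficient complexes for }\Gamma'.
\end{equation}

\begin{proposition}\label{pr:finite}
For every datum $(N,M)$ and every $d\geq0$, the complexes $C(\Gamma,M(i))$, where $i\in\Z$ and $\Gamma$ is an $N$-marked group of depth at most $d$, form a family of finite type.
\end{proposition}

\begin{proof}
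We use induction on $d$, for all data at once. All marked groups below have depth at most $d$. Call a marked group a \emph{block} if its root is a leaf or an active extension node.

\emph{Step 1: blocks.} Basic groups other than $C_2$ are covered by Lemma \ref{le:basic}. The group $C_2$ has finitely many markings, so by the same lemma it contributes finitely many admissible complexes. If $d=0$ there are no other blocks.

Otherwise let $\Gamma=A\rtimes\Gamma'$ with $\zeta=\rho(z)\neq1$. By Lemma \ref{le:extension}(1) and \eqref{eq:datum},
$$C(\Gamma,M(i))\simeq C(\Gamma',M(i)_\zeta).$$
Here $\Gamma'$ has depth at most $d-1$, and there are finitely many data $(N_\zeta,M(i)_\zeta)$. By induction, the complexes attached to blocks form a family of finite type.

\emph{Step 2: free products of blocks.} For a block $B$ we have
$$C^+(B,M(i))\simeq\Cone\big(C(B,M(i))\to M(i)\big)[-1].$$
These complexes have finite type by Step 1 and Lemma \ref{le:cone}. If $\Delta=B_1*\dots*B_r$, then Lemma \ref{le:free} gives
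$$C(\Delta,M(i))\simeq\Cone\Big(M(i)[-1]\to\bigoplus_{s=1}^rC^+(B_s,M(i))\Big).$$
This is a single cone, however large $r$ is. By Lemma \ref{le:cone}, the family $\mathcal X$ of all such $C(\Delta,M(i))$ has finite type.

\emph{Step 3: the general case.} Define the \emph{core} $\Gamma^c$ recursively. A block is its own core. Put $(\Gamma_1*\Gamma_2)^c=\Gamma_1^c*\Gamma_2^c$, and put $(A\rtimes\Gamma')^c=(\Gamma')^c$ for an inactive extension. The core is a free product of blocks, and it inherits a marking from $\Gamma$. We claim that for every $i$ there is an isomorphism
\begin{equation}\label{eq:core}
C^+(\Gamma,M(i))\simeq C^+(\Gamma^c,M(i))\oplus Z\quad\text{with}\quad\delta_\Gamma=(\delta_{\Gamma^c},0),
\end{equation}
where $Z$ is a finite direct sum of complexes $X[-a]$ with $X\in\mathcal X$ and $a\geq1$. Taking cones in \eqref{eq:core} gives
\begin{equation}\label{eq:core2}
C(\Gamma,M(i))\simeq C(\Gamma^c,M(i))\oplus Z,
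\end{equation}
so the claim proves the proposition.

We prove \eqref{eq:core} by induction on the number of nodes. For a block take $Z=0$. For a free product, apply Lemma \ref{le:free} to both $\Gamma$ and $\Gamma^c$, and take the direct sum of the two complexes $Z$. For an inactive extension, apply Lemma \ref{le:extension}(2) and then \eqref{eq:core} for $\Gamma'$. The additional summand is $C(\Gamma',M(i-1))[-1]$. The morphism $\delta_\Gamma$ has zero component in it, and it has the required form by \eqref{eq:core2} for $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose first that $G$ is a $p$-group and $\xi_p\in F$. The kernel of $J(F)\to J(K)$ is finite by Kummer theory, so $J(F)$ is finite. Thus $\Gamma=G_F(p)$, with its cyclotomic character $\theta$, has elementary type. Let $\varphi\colon\Gamma\to G$ be the surjection defined by $K$. Transporting a construction by the automorphism in Proposition \ref{pr:depth}, we may assume that $\varphi$ has depth at most $\ell(G)$. The $Q$-marking $\rho=(\varphi,\theta\bmod q)$ has the same depth.

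Let $M=\Lambda$ in degree $0$, where $(g,u)\in Q$ acts by right multiplication by $g^{-1}$. Since $J(F(p))$ is trivial, the norm residue theorem \cite{Vo} gives $H^n(F(p),\F_p)=0$ for $n>0$. The Hochschild--Serre spectral sequence and Shapiro's lemma then give isomorphisms of $G$-modules
\begin{equation}\label{eq:shapiro}
H^n(K,\mu_{p^m}^{\otimes i})\simeq H^n(\ker\varphi,\mu_{p^m}^{\otimes i})\simeq H^n\big(C(\Gamma,M(i))\big).
\end{equation}
The datum $(Q,M)$ and the bound $\ell(G)$ do not depend on $K/F$. Proposition \ref{pr:finite} therefore gives a finite list $\mathcal L_0(G)$ for these extensions.

In general, fix a Sylow $p$-subgroup $P\leq G$ and put $K'=K(\xi_p)$. The group $\Gal(K'/K)$ has order prime to $p$, so $P$ lifts isomorphically to a subgroup $P'\leq\Gal(K'/F)$. The fixed field of $P'$ contains $\xi_p$. Hence $V'=H^n(K',\mu_{p^m}^{\otimes i})$ is, as a $P$-module, a finite direct sum of members of $\mathcal L_0(P)$.

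Let $V=H^n(K,\mu_{p^m}^{\otimes i})$. Averaging over $\Gal(K'/K)$ shows that $\operatorname{Res}_PV$ is a summand of $V'$. Since $[G:P]$ is prime to $p$, the module $V$ is a summand of $\operatorname{Ind}_P^G\operatorname{Res}_PV$. By the Krull--Schmidt theorem, we may take $\mathcal L(G,p^m)$ to consist of the indecomposable summands of the modules $\operatorname{Ind}_P^GL$ with $L\in\mathcal L_0(P)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:group}]
Let $L_1,\dots,L_r$ be the Pontryagin duals of the members of $\mathcal L(G,p^m)$. The module $\Gal(K_m/K)$ is dual to $H^1(K,\Z/p^m\Z)$, so it is a finite direct sum of copies of the $L_j$. The class of the extension $\Gal(K_m/F)$ has one component in a finite group $H^2(G,L_j)$ for each summand.

As in Lemma \ref{le:cone}, an automorphism removes repeated nonzero components. Thus $\Gal(K_m/K)=L'\oplus L''$ with extension class $(c,0)$, and there are finitely many possibilities for $(L',c)$. If $E$ is the extension of $G$ by $L'$ with class $c$, then $\Gal(K_m/F)\simeq L''\rtimes E$.
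\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:union}]
Let $L$ be the direct sum of the members of $\mathcal L(G,p^m)$, and let $S=\operatorname{End}_\Lambda(L)$. The module $V=H^n(K,\mu_{p^m}^{\otimes i})$ is a direct limit of summands of finite powers of $L$. For such a summand $U$, the $S$-module $\Hom_\Lambda(L,U)$ is projective, and $\Hom_\Lambda(L,U)\otimes_SL\simeq U$.

Passing to the limit, we see that $\Hom_\Lambda(L,V)$ is flat and that $\Hom_\Lambda(L,V)\otimes_SL\simeq V$. Over the finite ring $S$, a flat module is a direct sum of indecomposable summands of $S$ \cite{Ba}. Tensoring with $L$ gives the result.
\end{proof}

\section{Proofs of Theorems \ref{th:bicyclic} and \ref{th:generation}}\label{sec:explicit}

In this section $m=1$, so twisting by $\theta$ has no effect.

\subsection{Bicyclic extensions}

Let $G\simeq\Z/p\Z\oplus\Z/p\Z$, and let $\mathfrak m$ be the maximal ideal of the commutative local ring $\Lambda=\F_p[G]$. For $u\in\Lambda$, let $S(u)=[\Lambda\xrightarrow{u}\Lambda]$. For a subgroup $H=\langle h\rangle$ of order $p$, put $S_H=S(h-1)$. For generators $x,y$ of $\mathfrak m$, put
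$$W=[\Lambda\xrightarrow{(x,y)}\Lambda^2],\qquad V=[\Lambda^2\xrightarrow{(x,y)}\Lambda],\qquad T=S(x)\otimes_\Lambda S(y).$$
All these complexes start in degree $0$. Up to isomorphism they do not depend on the chosen generators. Their cohomology is as follows.
$$
\begin{array}{c|ccccc}
 &\Lambda&S_H&W&V&T\\ \hline
H^0&\Lambda&\F_p[G/H]&\F_p&\Omega^2&\F_p\\
H^1&0&\F_p[G/H]&\Omega^{-2}&\F_p&\F_p^2\\
H^2&0&0&0&0&\F_p
\end{array}
$$
Call $\Lambda$, $S_H$, $W$ and $T$ \emph{heads}. A \emph{tail} is a finite direct sum of complexes $Y[-a]$, where $a\geq1$ and $Y$ is a head or $V$.

\begin{proposition}\label{pr:head}
Let $(\Gamma,\theta)$ have elementary type, with $\theta\equiv1\pmod{p^2}$, and let $\Gamma$ act on $\Lambda$ through a homomorphism $\varphi\colon\Gamma\to G$. Then $C(\Gamma,\Lambda)$ is the direct sum of a head and a tail.
\end{proposition}

\begin{proof}
We use induction on the construction. The group $C_2$ cannot occur, by the condition on $\theta$. The trivial group gives $\Lambda$, and $\Z_p$ gives $\Lambda\oplus\Lambda[-1]$ or some $S_H$.

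\emph{Local groups.} By Demu\v{s}kin's theorem \cite[\S\S III.9, VII.5]{NSW}, $\Gamma$ has generators $a_1,b_1,\dots,a_g,b_g$ and one relation $a_1^r[a_1,b_1]\cdots[a_g,b_g]$, where $p^2\mid r$. The complex $[\Lambda\to\Lambda^{2g}\to\Lambda]$ is computed by Fox derivatives. The factor $a_1^r$ maps to $1$ in $G$, and its Fox derivatives map to $0$ in $\Lambda$. We therefore get the same complex as for the fundamental group of a closed orientable surface of genus $g$.

The orientation-preserving automorphisms of that surface group surject onto $\mathrm{Sp}_{2g}(\F_p)$. Choose a symplectic basis adapted to the subspace $\varphi^*\Hom(G,\F_p)$, which has dimension at most $2$. We may then assume that the generators with nontrivial image have independent images, and that they are those in one of the following rows.
\begin{equation}\label{eq:surface}
\begin{array}{l|l}
\text{generators}&\text{complex}\\ \hline
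\text{none}&\Lambda\oplus\Lambda^{2g}[-1]\oplus\Lambda[-2]\\
a_1&S_H\oplus S_H[-1]\oplus\Lambda^{2g-2}[-1]\\
a_1,b_1&T\oplus\Lambda^{2g-2}[-1]\\
a_1,a_2&W\oplus V[-1]\oplus\Lambda^{2g-4}[-1]
\end{array}
\end{equation}
To read off the right column, note that up to units the first differential has entries $\varphi(a_j)-1$ and $\varphi(b_j)-1$, while the second has the same entries with $a_j$ and $b_j$ interchanged.

\emph{Extensions.} Let $\Gamma=A\rtimes\Gamma'$ and $x=\varphi(z)-1$. Cocycles $A\to\Lambda$ factor through $A/A^{p^2}$, on which $\Gamma'$ acts trivially. Hence Lemma \ref{le:extension}(1) gives
$$C(\Gamma,\Lambda)\simeq S(x)\otimes_\Lambda C(\Gamma',\Lambda).$$
If $x=0$, this is $C(\Gamma',\Lambda)\oplus C(\Gamma',\Lambda)[-1]$. Otherwise choose $y$ with $\mathfrak m=(x,y)$. Multiplication by $x$ is null-homotopic on $S(x)$. The complex $W[1]$ is the cone of a map $S(y)\to\Lambda$ that is a multiple of $x$, and $V$ is the cone of such a map $\Lambda[-1]\to S(y)$. Therefore
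\begin{align*}
S(x)\otimes S(x)&\simeq S(x)\oplus S(x)[-1],& S(x)\otimes T&\simeq T\oplus T[-1],\\
S(x)\otimes W&\simeq T\oplus S(x)[-1],& S(x)\otimes V&\simeq T\oplus S(x).
\end{align*}
Also $S(x)\otimes S_H\simeq T$ when $H\neq\langle\varphi(z)\rangle$. So tensoring with $S(x)$ takes a head to a head plus a tail, and it takes tails to tails.

\emph{Free products.} Suppose that $C(\Gamma_j,\Lambda)\simeq E_j\oplus Z_j$ for $j=1,2$, with $E_j$ a head and $Z_j$ a tail. Since $\Lambda$ is injective, the morphism $C(\Gamma_j,\Lambda)\to\Lambda$ is determined by the injection it induces on $H^0$. Two injections of a nonzero ideal into $\Lambda$ differ by a unit. After multiplying $E_j$ by a unit, this morphism is thus the projection of $E_j$ onto its degree $0$ term, and it vanishes on $Z_j$.

It follows that $C^+(\Gamma_j,\Lambda)\simeq E_j^+\oplus Z_j$ and $\delta_{\Gamma_j}=(d_j,0)$. Here $E_j^+$ is the part of $E_j$ in positive degrees, and $d_j$ is the first differential of $E_j$. The complex $E_j^+$ is $0$, $\Lambda[-1]$, $\Lambda^2[-1]$ or $V[-1]$, so it is a tail. By Lemma \ref{le:free},
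$$C(\Gamma_1*\Gamma_2,\Lambda)\simeq\Cone(d_1,d_2)\oplus Z_1\oplus Z_2.$$

If the two heads are $S_H$ and $S_{H'}$ with $H\neq H'$, the cone is $W$. Otherwise we can number them so that the entries of $d_2$ lie in the ideal generated by those of $d_1$, and so that $E_1=T$ whenever $E_2=T$. Then $d_2=\psi d_1$ for a chain map $\psi\colon E_1^+\to E_2^+$. Indeed, we take the identity if $E_2=T$, and otherwise $E_2^+$ is a free module in degree $1$, so any map in that degree is a chain map. An automorphism now changes $(d_1,d_2)$ to $(d_1,0)$, whose cone is $E_1\oplus E_2^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bicyclic}]
Combine \eqref{eq:shapiro}, Proposition \ref{pr:head} and the table of cohomology. A tail contributes to $H^1$ only through the row $H^0$ of the table, so $\Omega^{-2}$ occurs at most once in degree $1$. Example \ref{ex:local} realizes all the modules.
\end{proof}

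\subsection{Generation in bounded degree}

Here we need no $\Lambda$-structure, and we use the lemmas of Section \ref{sec:cochains} with $\Lambda$ replaced by $\F_p$.

\begin{proof}[Proof of Theorem \ref{th:generation}]
As in \eqref{eq:shapiro}, we may replace the absolute Galois group by $\Gamma=G_F(p)$. By Proposition \ref{pr:depth}, the first assertion follows from the case $b=0$ of the following claim.

\emph{Suppose that $\varphi\colon\Gamma\to G$ has depth at most $d$. Let $M$ be a complex of finite $\F_p[\Gamma]$-modules in degrees $0,\dots,b$, on which all inactive generators act trivially. Then $H^n(\Gamma,M)=H^1(\Gamma,\F_p)\cup H^{n-1}(\Gamma,M)$ for $n>b+d+2$.}

Here the right side means the span of the cup products. We use induction on the construction. For a basic group other than $C_2$, the left side vanishes. For $C_2$, tensor $M$ with $0\to\F_2\to\F_2[C_2]\to\F_2\to0$. The connecting map is the cup product with the nontrivial character, and it is onto $H^n(C_2,M)$ for $n>b$.

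For a free product, Lemma \ref{le:free} gives $H^j(\Gamma,M)=H^j(\Gamma_1,M)\oplus H^j(\Gamma_2,M)$ for $j\geq b+2$. This applies to $j=n-1$ and $j=n$. The group $H^1(\Gamma,\F_p)$ decomposes in the same way, so the claim follows from the claim for the factors.

For an active extension, apply Lemma \ref{le:extension}(1). The complex $M_A$ lies in degrees $0,\dots,b+1$, and $\Gamma'$ has depth at most $d-1$. The inactive generators of $\Gamma'$ act trivially on $M$ and on $A$, and hence on $M_A$. So induction applies with the same bound.

For an inactive extension, $M_A=(\F_p\oplus\F_p[-1])\otimes M$. Let $t\in H^1(\Gamma,\F_p)$ correspond to $1$ in the second summand. The compatibility with cup products in Lemma \ref{le:extension}(1) gives
$$H^n(\Gamma,M)=\inf H^n(\Gamma',M)\ \oplus\ t\cup\inf H^{n-1}(\Gamma',M).$$
The second summand consists of products, and induction handles the first. This proves the claim.

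Finally, embed $\F_p$ in $\F_p[G]$ as the invariants. The kernel of restriction to $K$ in degree $n$ is the image of the connecting map from $H^{n-1}(F,\F_p[G]/\F_p)$. This map commutes with cup products up to sign, which gives the second assertion.
\end{proof}

\section{Some realizability results}\label{sec:examples}

We first check that Theorem \ref{th:main} is a real constraint on Galois groups. We then realize the modules of Theorem \ref{th:bicyclic} and test the bound of Theorem \ref{th:generation}.

\begin{example}\label{ex:all}
Let $G$ be a finite $p$-group and $U$ any finite $\F_p[G]$-module, with dual $U^\vee$. The kernel of $U^\vee\rtimes G\to G$ has first cohomology $U$. When $G$ is not cyclic, there are infinitely many indecomposable $U$. So the analogue of Theorem \ref{th:main} fails for finitely generated pro-$p$ groups in general.
\end{example}

\begin{example}\label{ex:local}
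Let $E$ be a finite extension of $\mathbb Q_p(\xi_{p^2})$ with $d=[E:\mathbb Q_p]+2\geq6$. Take $a,b$ independent in $J(E)$, and put $K=E(\sqrt[p]{a},\sqrt[p]{b})$. The last two rows of \eqref{eq:surface} give
$$J(K)\simeq\begin{cases}\F_p^2\oplus\F_p[G]^{d-2}&\text{if the Hilbert symbol $(a,b)$ is nontrivial,}\\ \Omega^{-2}\oplus\Omega^2\oplus\F_p[G]^{d-4}&\text{if it is trivial.}\end{cases}$$
Both cases occur, since the symbol is a nondegenerate alternating form on the $d$-dimensional space $J(E)$. See \cite{Ei} for a fuller study of local fields.

Now take $F=E((t))$ and $K=F(\sqrt[p]{t},\sqrt[p]{a})$, and let $I\leq G$ be the inertia group. The cochain complex is $S_I$ tensored with the second row of \eqref{eq:surface}, where $H\neq I$. It is therefore $T\oplus T[-1]\oplus S_I^{d-2}[-1]$, and
$$J(K)\simeq\F_p^3\oplus\F_p[G/I]^{d-2}.$$
By changing the identification of $\Gal(K/F)$ with $G$, we can make $I$ any subgroup of order $p$. Thus all $p+5$ modules occur.
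\end{example}

\begin{example}
Let $K/F$ be as in Theorem \ref{th:main}, with $\xi_p\in F$. Then $K((t))/F((t))$ is another such extension, and the residue sequence, split by $t$, gives
$$H^{n+1}(K((t)),\F_p)\simeq H^{n+1}(K,\F_p)\oplus H^n(K,\F_p).$$
So the set of indecomposables that occur in degree $n$ for these extensions can only grow with $n$. By Theorem \ref{th:main}, it is eventually constant.
\end{example}

\begin{example}\label{ex:sharp}
Let $F=\mathbb C((t_1))\cdots((t_r))$ with $r\geq2$, and let $K$ be obtained by adjoining the $p$th roots of all the $t_j$. Then $G\simeq(\Z/p\Z)^r$ and $\ell(G)=r$. De Clercq \cite{DC} constructs a finite $\F_p[G]$-module $M$ and a class in $H^{r-1}(F,M)$ that is not a sum of cup products with Kummer classes, even if corestrictions are allowed. So the number $\ell(G)+2$ in Theorem \ref{th:generation} cannot be replaced by anything smaller than $\ell(G)-1$.
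\end{example}

\end{document}
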